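\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf A unitary Dirac-type equation for\\[2pt] left-handed spacelike neutrinos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.5cm

The Dirac-type equation for spacelike neutrinos has an indefinite norm, exponentially growing solutions and both signs of helicity. We remove all three defects, without a preferred frame, by adding an internal spinor variable and constraints that contain no space-time derivatives. The solutions have real energy, a positive invariant norm, and helicities $-\frac12,-\frac32,\dots$ in every frame. A sum rule gives a sharp bound, valid in every unitary theory, on the probability that helicity $-\frac12$ is still $\pm\frac12$ for a second observer. Only the representation carried by our equation attains it. Together with its mirror image, the equation yields a quantum field whose anticommutators tend to those of one Weyl field in the massless limit. We also prove that every half-odd helicity of a covariant free spacelike Fermi field has even multiplicity. Our field is therefore the smallest possible one, and such a field cannot describe any of three two-component neutrinos with distinct masses.

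\vskip 0.8cm
\noindent
{\bf I. INTRODUCTION}
\vskip 0.2cm

The tritium experiments of the 1990s gave negative central values for the neutrino mass-square. The 2025 KATRIN value, $-0.14^{+0.13}_{-0.15}\ {\rm eV}^2$ [1], is compatible with zero. It remains a theoretical question what a negative value would require of a relativistic quantum theory with positive probabilities.

With $\hbar=c=1$, a spacelike particle has a four-momentum $p=(E,\vec p\,)$ such that
$$ p^2=E^2-k^2=-m^2,\qquad k=|\vec p\,|,\quad m>0. \eqno(1) $$
Chang [2] built a spin-$\frac12$ theory on an equation that goes back to Tanaka [3] and to Chodos, Hauser and Kosteleck\'y [4]. For two-component spinors $\xi$ and $\eta$ it reads
$$ \tilde P\xi=-m\eta,\qquad P\eta=m\xi, \eqno(2) $$
where $P=E+\vec\sigma\cdot\vec p$ and $\tilde P=E-\vec\sigma\cdot\vec p$. On functions of $x=(t,\vec x)$ we read $E$ as $i\partial_t$ and $\vec p$ as $-i\nabla$. The aim of Ref.~[2] was a quantum theory with maximum parity violation and a single Weyl equation as its massless limit. Eq.~(2) falls short of this in three ways. Its conserved density $\xi^\dagger\xi-\eta^\dagger\eta$ is indefinite. Its energies are imaginary for $k<m$. It also has solutions of both helicities, so that one of them has to be discarded by hand.

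Later work on Eq.~(2) has given up either positivity or the relativity principle. Jentschura and Wundt [5] keep states of negative norm and complex energy, and Schwartz [6] uses the helicity as an indefinite metric. Rembieli\'nski, Caban and Ciborowski [7,8] obtain positive norms, and a model of the weak interaction, by introducing a preferred frame. The recent debate on covariant quantization [9,10] concerns scalar tachyons.

The obstacle is the little group $SU(1,1)$, whose nontrivial irreducible unitary representations are infinite-dimensional [11,12]. Wigner [13] wrote wave equations for imaginary mass with an auxiliary variable. Van Dam, Ng and Biedenharn [14] extended his work to spinors and pointed out that four components cannot suffice. Equations of Majorana type have spacelike solutions alongside timelike ones [15]. Metsaev [16] found a tachyonic gauge Lagrangian for an infinite chain of spinor-tensor fields, which carry both signs of helicity. Perepelitsa [17] advocated the discrete series of $SU(1,1)$ for tachyons, again with a preferred frame.

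Thus the representations used below are known, and so is the use of an auxiliary variable. Our contribution has four parts. We give constraints under which Eq.~(2) itself has only real energies, a positive norm and one sign of helicity (Secs.~II--IV). We prove that the result is optimal among all unitary theories (Sec.~IV). We recover one Weyl field without a preferred frame, and we prove that the number of states used to do so cannot be lowered (Sec.~V). To our knowledge these results are new, although we could compare with Ref.~[14] only through its abstract.

\vskip 0.6cm
\noindent
{\bf II. A CONSTRAINED DIRAC-TYPE EQUATION}
\vskip 0.2cm

Let $\xi$ and $\eta$ be distributions in $x$ and in a commuting spinor $z=(z_1,z_2)^T\in\mathbb C^2\setminus\{0\}$. Write $\bar\partial_a=\partial/\partial\bar z_a$ and fix a sign $\epsilon=\pm1$. We keep Eq.~(2) unchanged and add the conditions
$$ \eta=\epsilon\,zz^\dagger\xi,\qquad
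\bar\partial_1\xi_2=\bar\partial_2\xi_1,\qquad
\xi(x,e^{i\alpha}z)=\xi(x,z)\quad(\alpha\in\mathbb R). \eqno(3) $$
Eqs.~(2) and (3) are the proposed system. The sign $\epsilon$ will turn out to be the sign of the helicity. Commuting spinors are a familiar way to describe spin [18], and the idea of excluding unwanted energies by an overdetermined system is Dirac's [19].

The first condition turns the first half of Eq.~(2) into
$$ i\,\partial_t\xi=\bigl(\vec\sigma\cdot\vec p-\epsilon m\,zz^\dagger\bigr)\xi . \eqno(4) $$
The mass term is now Hermitian, whereas the one in Ref.~[2] is anti-Hermitian.

To solve the system, put $\phi=\epsilon z^\dagger\xi$. Then
$$ \eta=z\phi,\qquad \xi=\frac1m\,Pz\,\phi . \eqno(5) $$
We insert Eq.~(5) into the first half of Eq.~(2), into the definition of $\phi$, and into the last two conditions (3). Since $\tilde PP=p^2$, this gives in turn
$$ (p^2+m^2)\,\phi=0, \eqno(6a) $$
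$$ (z^\dagger Pz-\epsilon m)\,\phi=0, \eqno(6b) $$
$$ \bigl[(Pz)_2\,\bar\partial_1-(Pz)_1\,\bar\partial_2\bigr]\phi=0, \eqno(6c) $$
$$ \phi(x,e^{i\alpha}z)=e^{-i\alpha}\phi(x,z). \eqno(6d) $$
Conversely, if $\phi$ obeys Eqs.~(6), then the spinors (5) obey Eqs.~(2) and (3).

Consider a plane wave $\phi=e^{-ip\cdot x}\phi_p(z)$ with $\vec p$ real and $E$ complex. Eq.~(6b) says that $q\phi_p=0$, where
$$ q(z)=z^\dagger Pz-\epsilon m,\qquad {\rm Im}\,q=z^\dagger z\;{\rm Im}\,E. \eqno(7) $$
If $E$ is not real, $q$ has no zero and $\phi_p$ vanishes. Hence {\it every plane-wave solution has real energy, and by Eq.~(6a) it has $k\ge m$.} The restriction $k\ge m$, usually a separate postulate, here follows from the local equations.

The absence of exponential growth is not confined to plane waves. Let $s=z^\dagger z$ and $\vec n=-z^\dagger\vec\sigma z/s$. Eq.~(6b) is the transport equation $i(\partial_t+\vec n\cdot\nabla)\phi=\epsilon m\phi/s$, so every solution satisfies
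$$ \phi(t,\vec x,z)=e^{-i\epsilon mt/s}\,\phi(0,\vec x-\vec n t,z). \eqno(8) $$
Derivatives with respect to $z$ of the phase and of the shift produce only powers of $t$. If the initial value is tempered in $\vec x$, the pairing of $\phi(t)$ with any compactly supported test function therefore grows at most polynomially.

\vskip 0.6cm
\noindent
{\bf III. COVARIANCE, EXPLICIT SOLUTIONS AND POSITIVE NORM}
\vskip 0.2cm

A matrix $A\in SL(2,\mathbb C)$ defines a Lorentz transformation $\Lambda$ by $P\to APA^\dagger$. With $B=(A^\dagger)^{-1}$ one has $\tilde P\to B\tilde PB^\dagger$. For $x'=\Lambda x+b$ we set
$$ z'=Bz,\qquad \xi'(x',z')=A\,\xi(x,z),\qquad \eta'(x',z')=B\,\eta(x,z). \eqno(9) $$
Eq.~(2) and the phase condition are clearly preserved. The first condition (3) is preserved because $B^\dagger A=1$. The second states that the invariant form $\xi_1d\bar z_1+\xi_2d\bar z_2$ is $\bar\partial$-closed, so it is preserved too. The system is thus Poincar\'e covariant, and $\phi$ and $q$ are scalars.

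It is then enough to solve it at $p_0=(0,0,0,m)$, where $P=m\sigma_3$. We take $\epsilon=-1$; the other case follows by exchanging $z_1$ and $z_2$. Let $\Sigma_p$ denote the surface $q=0$. At $p_0$ it is $|z_2|^2-|z_1|^2=1$, and $dq\ne0$ on it. The general solution of Eq.~(6b) is therefore $\phi_p=F\,\delta(q)$, with $F$ a distribution on $\Sigma_p$.

The operator in Eq.~(6c) is $-mY$, where $Y=z_2\bar\partial_1+z_1\bar\partial_2$. Since $Yq=0$, that equation becomes $YF=0$. As coordinates on $\Sigma_p$ we use $\arg z_2$ and $\zeta=z_1/z_2$, which ranges over the unit disc. By Eq.~(6d), $z_2F$ does not depend on $\arg z_2$. On $\Sigma_p$ we have
$$ Yz_2=0,\qquad Y\zeta=0,\qquad
Y\bar\zeta=\frac{|z_2|^2-|z_1|^2}{\bar z_2^{\,2}}=\frac1{\bar z_2^{\,2}} . $$
So $z_2F$ satisfies the Cauchy--Riemann equation in $\zeta$, and a distribution that does so is a holomorphic function. All solutions at $p_0$ are therefore given by
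$$ \phi_p=F(z)\,\delta(q),\qquad F=\sum_{n=0}^\infty c_nF_n,\qquad
F_n=\frac{z_1^{\,n}}{z_2^{\,n+1}}, \eqno(10) $$
with $\sum c_n\zeta^n$ convergent in the disc. For general $p$ and $\epsilon$, $F$ is any holomorphic function, homogeneous of degree $-1$, on the cone $\epsilon z^\dagger Pz>0$.

We define the norm by
$$ \|F\|_p^2=\lim_{R\to\infty}\ \frac{m}{\pi^2\ln R}\int_{z^\dagger z<R}|F|^2\,\delta(q)\,d^4z . \eqno(11) $$
At $p_0$, put $r=|z_1|^2$. Integration over the two phases and over $|z_2|^2$ gives
$$ \|F\|_{p_0}^2=\lim_{R\to\infty}\frac1{\ln R}\int_0^{(R-1)/2}
\sum_n|c_n|^2\Bigl(\frac r{1+r}\Bigr)^{n}\frac{dr}{1+r}=\sum_n|c_n|^2 . \eqno(12) $$
The last step holds because the sum under the integral increases to $\sum|c_n|^2$ as $r\to\infty$. The map $z\to Bz$ preserves $d^4z$ and $q$, and it changes $z^\dagger z$ by a factor lying between two positive constants. A constant factor in $R$ does not affect the limit (11). Hence the limit exists for every $p$, and {\it the norm is positive and Lorentz invariant.}

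The $F_n$ form an orthonormal basis of the solutions of finite norm. Summing a geometric series at $p_0$ and using covariance, we find for any $p$, any $\epsilon$ and any orthonormal basis
$$ \sum_nF_n(z)\,\overline{F_n(z')}=\frac{\epsilon m}{z'^\dagger Pz},\qquad z,z'\in\Sigma_p . \eqno(13) $$
The right-hand side is $1$ at $z=z'$, so $|F(z)|\le\|F\|_p$ on $\Sigma_p$.

Let $d\mu=\delta(p^2+m^2)\,d^4p=\frac12k\,dE\,d\Omega$. The Hilbert space ${\cal H}_\epsilon$ consists of the wave packets
$$ \phi(x,z)=\int d\mu\;e^{-ip\cdot x}F_p(z)\,\delta(q),\qquad
\|\phi\|^2=\int d\mu\;\|F_p\|_p^2<\infty . \eqno(14) $$
To see that these are distributions, tempered in $x$, write $d^4z=\frac12\pi^2s\,ds\,dc$ after integrating over phases, where $c=\vec n\cdot\vec p/k$. Since $q=s(E-kc)-\epsilon m$, the integral of $\delta(q)$ over $s<R$ is at most $\pi^2R/2k$. Together with $|F_p|\le\|F_p\|_p$ and the Schwarz inequality, this proves the claim. The transformation (9) acts on ${\cal H}_\epsilon$ unitarily:
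$$ (UF)_{\Lambda p}(Bz)=e^{ib\cdot\Lambda p}\,F_p(z). \eqno(15) $$

Here and below we use the theorem of Wigner and Mackey [11,20] in the following form. Consider a continuous unitary representation of the covering Poincar\'e group, on a separable space, whose four-momentum satisfies Eq.~(1). It acts on the square-integrable sections of a homogeneous bundle of Hilbert spaces over the hyperboloid (1). It is determined by the representation of the little group $SU(1,1)$ on the fibre at $p_0$. The intertwining operators between two such representations are the Lorentz-covariant families of bounded maps between their fibres.

In our case a rotation about the third axis, $A=B=e^{-i\theta\sigma_3/2}$, multiplies $F_n$ by $e^{i\theta(n+1/2)}$. These characters are distinct, so a closed invariant subspace of the fibre is spanned by some of the $F_n$. The complexified Lie algebra contains $z_1\partial/\partial z_2$ and $z_2\partial/\partial z_1$, which send $F_n$ to $-(n+1)F_{n+1}$ and to $nF_{n-1}$. Hence the fibre is irreducible, and so is ${\cal H}_\epsilon$. The fibre is Bargmann's representation $D^\epsilon_{1/2}$, the limit of the discrete series [12].

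\vskip 0.6cm
\noindent
{\bf IV. PARITY VIOLATION AND A SHARP HELICITY BOUND}
\vskip 0.2cm

For an observer with four-velocity $u$, the helicity $J$ generates the rotations $e^{-i\theta J}$ about $\vec p$ in the rest frame of $u$. A rotation followed by a boost along $\vec p$ takes $p$ to $p_0$, and takes these rotations to those about the third axis. By the last paragraph, {\it every observer finds in ${\cal H}_\epsilon$ exactly the helicities}
$$ h=\epsilon\,\bigl(n+\tfrac12\bigr),\qquad n=0,1,2,\dots, \eqno(16) $$
{\it each of them once.} Space inversion reverses helicity, so no state of ${\cal H}_-$ has its mirror image in ${\cal H}_-$. In this exact sense parity violation is maximal.

Two observers agree on the sign of $h$, but they need not agree on its value. We now show that no unitary theory does better in this respect.

Let observers $u$ and $u'$ assign the values $E,k$ and $E',k'$ to the same $p$. The vector $(mu+Ep/m)/k$ is a future timelike unit vector orthogonal to $p$, and it determines $J$. The two such vectors are related by a boost in the little group. Their scalar product gives its rapidity $\tau$:
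$$ \cosh\tau=\frac{EE'+m^2\,u\cdot u'}{kk'} . \eqno(17) $$
Take any continuous unitary representation satisfying Eq.~(1), reducible or not. Let $\psi$ be a unit vector in the fibre at $p$ with helicity $-\frac12$ for $u$, and let $w_\pm$ be the probability that $u'$ finds helicity $\pm\frac12$. {\it Then}
$$ w_-+w_+\ \le\ \frac1{\cosh^2(\tau/2)}=\frac{2kk'}{kk'+EE'+m^2\,u\cdot u'} . \eqno(18) $$
{\it For any one $\tau>0$, equality holds if and only if $\psi$ generates a copy of the fibre of ${\cal H}_-$.}

For the proof, write the Lie algebra of the little group, acting on smooth vectors, as
$$ [J,L_\pm]=\pm L_\pm,\qquad [L_+,L_-]=2J,\qquad L_+^\dagger=-L_- . \eqno(19) $$
Put $X=\frac12(L_++L_-)$ and $V=\frac12(L_+-L_-)$. The boosts in one transverse direction are $e^{\tau X}$. From $[X,J]=-V$ and $[X,V]=-J$ we get
$$ \begin{aligned}
e^{\tau X}Je^{-\tau X}&=J\cosh\tau-V\sinh\tau,\\
e^{\tau X}L_+e^{-\tau X}&=X+V\cosh\tau-J\sinh\tau .
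\end{aligned} \eqno(20) $$
Let $\Pi_\pm$ project on $J=\pm\frac12$, and put $\psi(\tau)=e^{\tau X}\psi$ and $\psi_\pm=\Pi_\pm\psi(\tau)$. With a suitable choice of transverse axes, $w_\pm=\|\psi_\pm\|^2$.

Suppose first that $\psi$ is smooth. Since $J\psi=-\frac12\psi$, the first line of Eq.~(20) gives
$$ V\psi(\tau)=\frac{J\cosh\tau+\frac12}{\sinh\tau}\;\psi(\tau). \eqno(21) $$
We apply $\Pi_-$ to $d\psi/d\tau=(L_-+V)\psi(\tau)$, and $\Pi_+$ to the same equation written as $d\psi/d\tau=(L_+-V)\psi(\tau)$. The result is
$$ \frac{d\psi_-}{d\tau}=L_-\psi_+-\frac12\tanh\frac\tau2\;\psi_-,\qquad
\frac{d\psi_+}{d\tau}=L_+\psi_--\frac12\coth\frac\tau2\;\psi_+ . \eqno(22) $$
Because $L_+^\dagger=-L_-$, the terms with $L_\pm$ cancel in the derivative of $w_-+w_+$:
$$ \frac d{d\tau}(w_-+w_+)=-w_-\tanh\frac\tau2-w_+\coth\frac\tau2 . $$
With the integrating factor $\cosh^2(\tau/2)$ this becomes the sum rule
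$$ \cosh^2\frac\tau2\;\bigl[w_-(\tau)+w_+(\tau)\bigr]+\int_0^\tau w_+(t)\coth\frac t2\;dt=1 . \eqno(23) $$
Smooth vectors are dense in the range of $\Pi_-$, because $\Pi_-$ is an average over rotations. By Fatou's lemma, the left-hand side of Eq.~(23) is at most $1$ for every $\psi$. This proves Eq.~(18). In the fibre of ${\cal H}_-$ the range of $\Pi_-$ is one-dimensional, so $\psi$ is smooth. There $w_+=0$, and equality holds.

Conversely, assume equality at some $\tau>0$. Then $\psi_+$ vanishes on $[0,\tau]$. In the rest of this argument, equations are understood after taking the scalar product with an arbitrary smooth vector. In this sense Eq.~(21) holds for every $\psi$. Differentiating $\psi_+=0$ at the origin gives $L_+\psi=0$. The second line of Eq.~(20) then gives $(X+V\cosh t-J\sinh t)\psi(t)=0$ for all $t$. We apply $\Pi_-$ and use Eq.~(21):
$$ \frac{d\psi_-}{dt}=\frac12\Bigl(\cosh t\,\tanh\frac t2-\sinh t\Bigr)\psi_-
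=-\frac12\tanh\frac t2\;\psi_- . $$
Hence $\langle\psi,e^{tX}\psi\rangle=1/\cosh(t/2)$ for all $t$. Every element of $SU(1,1)$ is a product of a rotation, a boost $e^{tX}$ and a rotation. So $\psi$ has the same expectation values on the whole group as $F_0$, to which the same argument applies. A cyclic unitary representation is determined by these values, and the proof is complete.

It follows that an irreducible unitary theory with helicity $-\frac12$ and without helicity $+\frac12$ is equivalent to ${\cal H}_-$. Eq.~(23) also shows what goes wrong with the unconstrained Eq.~(2). There $w_-+w_+=1$, which forces a negative $w_+$. Indeed the indefinite metric gives $w_-=\cosh^2(\tau/2)$ and $w_+=-\sinh^2(\tau/2)$.

The higher helicities are rare at ordinary energies. Let $u'$ move with speed $\beta$ and Lorentz factor $\gamma$, at an angle $\vartheta$ to $\vec p$, in the rest frame of $u$. The transverse part of $(mu'+E'p/m)/k'$ gives $\sinh\tau=m\gamma\beta\sin\vartheta/k'$. In ${\cal H}_-$ we therefore have
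$$ 1-w_-=\tanh^2\frac\tau2\ \le\ \Bigl(\frac{m\gamma\beta\sin\vartheta}{2k'}\Bigr)^2 . \eqno(24) $$

\vskip 0.6cm
\noindent
{\bf V. THE WEYL LIMIT AND THE NUMBER OF STATES}
\vskip 0.2cm

The weak current needs a two-component field, and our system supplies one. In the rest frame of $u$, let $e_\pm$ be unit spinors with $\vec\sigma\cdot\vec p\;e_\pm=\pm k\,e_\pm$, and put
$$ z^u_\epsilon=\sqrt{\frac{k-\epsilon E}{m}}\;e_\epsilon . \eqno(25) $$
Up to a phase, $z^u_\epsilon$ is the only point of the surface $z^\dagger Pz=\epsilon m$ that is an eigenvector of the rotations fixing $p$ and $u$. It is therefore defined covariantly. By Eq.~(10), $F(z^u_\epsilon)$ is the amplitude for $u$ to find helicity $\epsilon/2$.

We form the fermionic Fock space over ${\cal H}_-\oplus{\cal H}_+$. As in the scalar theory of Arons and Sudarshan [21], the whole hyperboloid is assigned to annihilation operators. Thus $F_p(z)$ becomes an operator $\hat F^\epsilon_p(z)$, whose anticommutator with $\hat F^\epsilon_{p'}(z')^\dagger$ is the kernel (13) times the delta function of the measure $d\mu$. Define
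$$ \nu_u(x)=\frac{\sqrt m}{(2\pi)^{3/2}}\int d\mu\;e^{-ip\cdot x}\sum_{\epsilon=\pm1}z^u_\epsilon\,\hat F^\epsilon_p(z^u_\epsilon). \eqno(26) $$
The phase of $z^u_\epsilon$ cancels, since $F$ has degree $-1$. Eq.~(15) gives
$$ U\,\nu_u(x)\,U^{-1}=B^{-1}\,\nu_{\Lambda u}(\Lambda x+b). \eqno(27) $$
The spinors (25) are also the left-chiral amplitudes of Ref.~[8], where $u$ is the velocity of the preferred frame and labels different Hilbert spaces. Here all the $\nu_u$ act on one Hilbert space, and no $u$ is singled out.

The anticommutators $\{\nu_u,\nu_{u'}\}$ vanish, and Eq.~(13) gives
$$ \{\nu_u(x),\nu_{u'}^\dagger(y)\}=\int\frac{d\mu}{(2\pi)^3}\,e^{-ip\cdot(x-y)}S_{uu'},\qquad
S_{uu'}=\sum_\epsilon\epsilon m^2\,\frac{z_\epsilon z_\epsilon'^\dagger}{z_\epsilon'^\dagger Pz_\epsilon}, \eqno(28) $$
where $z_\epsilon=z^u_\epsilon$ and $z'_\epsilon=z^{u'}_\epsilon$. At $p_0$ we may take $z_+=(1,0)^T$ and $z_-=(0,1)^T$, and we may take the boost of Eq.~(17) to be $B=e^{\tau\sigma_1/2}$. With these phases,
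$$ z'_\epsilon=z_\epsilon\cosh\frac\tau2+z_{-\epsilon}\sinh\frac\tau2,\qquad
z_\epsilon'^\dagger Pz_\epsilon=\epsilon m\cosh\frac\tau2 . $$
In the rest frame of $u$ we obtain
$$ S_{uu'}=k-\frac Ek\,\vec\sigma\cdot\vec p+m\tanh\frac\tau2\;\bigl(e_+e_-^\dagger+e_-e_+^\dagger\bigr). \eqno(29) $$
A left-handed Weyl field has the anticommutator (28) with $d\mu=\delta(p^2)d^4p$ and with ${\rm sgn}(E)\tilde P$ in place of $S_{uu'}$. The first two terms of Eq.~(29) differ from ${\rm sgn}(E)\tilde P$ by $(k-|E|)\,[1+{\rm sgn}(E)\,\vec\sigma\cdot\vec p/k]$. Hence, for all $p$ and $u'$,
$$ \bigl\|S_{uu'}-{\rm sgn}(E)\,\tilde P\bigr\|\ \le\ 2(k-|E|)+m\tanh\frac\tau2\ \le\ 3m . \eqno(30) $$
We now use $d\mu=\frac12\sqrt{E^2+m^2}\,dE\,d\Omega$ and dominated convergence. {\it As $m\to0$, the anticommutators (28) converge as tempered distributions to that of a single Weyl field, whatever $u$ and $u'$ are.}

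For $|E|\gg m$, the field $\nu_u$ is dominated by $\epsilon=-1$ at positive energy and by $\epsilon=+1$ at negative energy. In the usual reading, these modes absorb a left-handed neutrino and emit a right-handed antineutrino. The other two modes have the small amplitude $\sqrt{k-|E|}$, and they act as sterile partners. We show next that no theory can do without such partners.

By a free Fermi field we mean a complex linear space ${\cal K}$ of operators on a Hilbert space, closed under the adjoint, whose anticommutators are numbers: $\{a^\dagger,a'\}=\langle a,a'\rangle$. This form is positive definite, and we take ${\cal K}$ to be complete and separable. The field is covariant if the covering Poincar\'e group acts on ${\cal K}$ by a continuous representation $U$ that preserves adjoints and anticommutators. We assume no wave equation, no locality and no invariant vacuum.

The fibre of ${\cal K}$ at $p$ consists of the modes that add four-momentum $p$. A mode may do so by creating a particle or an antiparticle, or by removing a quantum of momentum $-p$. Let $N(h)$ be the multiplicity of helicity $h$ in this fibre. An ordinary Weyl or Majorana field has $N(\pm\frac12)=1$, and a Dirac field has $N(\pm\frac12)=2$. {\it For a covariant free Fermi field satisfying Eq.~(1), and for every half-odd $h$,}
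$$ N(h)\ \hbox{is even or infinite},\qquad N(h+{\rm sgn}\,h)\ge N(h). \eqno(31) $$

To prove this, let $Ca=a^\dagger$. The map $C$ is antiunitary, it commutes with $U$, and $C^2=1$. Being antilinear, it reverses the four-momentum. It intertwines $U$ with its complex conjugate, so the theorem quoted in Sec.~III applies: $C$ is a covariant family of antiunitary maps from the fibre at $p$ to the fibre at $-p$.

For a spacelike momentum, $p$ and $-p$ lie on the same orbit. The rotation $Q=e^{-i\pi\sigma_2/2}$ takes $-p_0$ to $p_0$, reverses the rotations about the third axis, and has $Q^2=-1$. So $T=U(Q)C$ is an antiunitary map of the fibre at $p_0$ to itself, and
$$ Te^{-i\theta J}=e^{i\theta J}T,\qquad T^2=U(-1)=e^{-2\pi iJ}. \eqno(32) $$
Since $T$ is antilinear, the first relation says that it preserves each eigenspace of $J$. The second says that $T^2=-1$ there when $h$ is half-odd. Kramers' argument [22] now applies. We have $\langle\psi,T\psi\rangle=\langle T^2\psi,T\psi\rangle=-\langle\psi,T\psi\rangle$, so $\psi$ and $T\psi$ are orthogonal. Their span and its orthogonal complement are both invariant under $T$. A finite-dimensional eigenspace is therefore a sum of such planes.

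For the inequality, let $\psi\ne0$ be smooth with helicity $h<0$. Eq.~(19) gives
$$ \|L_-\psi\|^2=\|L_+\psi\|^2-2h\,\|\psi\|^2>0 . $$
Thus $L_-$ is injective on a dense subspace of the eigenspace, and $N(h-1)\ge N(h)$. For $h>0$ we use $L_+$ instead. This proves Eq.~(31).

Any covariant free spacelike Fermi field that contains helicities $-\frac12$ and $+\frac12$ therefore has $N(h)\ge2$ for every half-odd $h$. In our theory ${\cal K}$ is the sum of ${\cal H}_-\oplus{\cal H}_+$ and its complex conjugate. Conjugation reverses both momentum and angular momentum, so it preserves helicity. Hence {\it our field has $N(h)=2$ for every half-odd $h$, which is the minimum.}

\vskip 0.6cm
\noindent
{\bf VI. REMARKS}
\vskip 0.2cm

Eqs.~(2) and (3) give a spacelike quantum theory with real energies, positive probabilities, exact handedness and no preferred frame. Its cost is a tower of higher helicities and a doubling of states. Eqs.~(18) and (31) show that neither cost can be reduced.

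In the picture of Ref.~[2], each proper mass belongs to one left-handed neutrino and one right-handed antineutrino, so that $N(\pm\frac12)=1$. Eq.~(31) rules this out for every covariant free field, even if higher helicities are admitted. It was known that four components are not enough [14], and that Eq.~(2) lacks charge-conjugation symmetry [5,8]. The present obstruction does not depend on the equation or on the number of components.

Oscillation data require three distinct mass-squares [23]. If there are only three two-component species, each mass-square has $N(\pm\frac12)=1$. We may apply Eq.~(31) to each negative mass-square separately, since $C$ and $U$ preserve $p^2$. Within covariant free fields, none of the three species can then be spacelike. A negative mass-square would require additional neutrino states of exactly the same mass-square, or the failure of one of the assumptions of Sec.~V.

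To first order in the weak coupling, one may use $\nu_u$ in the charged current and take for $u$ the four-velocity of the charged lepton at the vertex. By Eq.~(27) the amplitude is covariant, and it involves no vector from outside the reaction. The sum over all neutrino states is finite. It replaces the usual matrix ${\rm sgn}(E)\tilde P$ by the positive matrix $S_{uu}$. By Eq.~(30), the two differ by at most $m^2/|E|$ in the rest frame of the lepton.

Two familiar difficulties remain, and both follow from covariance with real spacelike momenta. The energy is not bounded below, because the hyperboloid (1) is a single orbit. The anticommutator does not vanish at all spacelike separations: if it did, its equal-time Fourier transform would be a polynomial in $\vec p$, whereas it vanishes for $k<m$ without vanishing identically. Moreover, the vertex just described is not polynomial in the momenta. We have not constructed a stable, gauge-invariant interacting theory, and we do not claim that neutrinos are spacelike.

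\end{document}
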